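\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\rk}{rank}
\newcommand{\ES}{\mathrm{ES}}
\newcommand{\KS}{\mathrm{KS}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
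\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\Nq}{\mathrm{N}\mathfrak{q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\title[Higher Kolyvagin derivatives]{On the existence and surjectivity\\ of higher Kolyvagin derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a new construction of the higher Kolyvagin derivative of Burns, Sakamoto and Sano that works for every prime $p$ and every complete noetherian local coefficient ring with finite residue field. Under their local conditions, we prove that this map is surjective whenever the module of Kolyvagin systems is finite, and we determine exactly when that happens. Neither residual irreducibility nor any vanishing of the first cohomology of the Galois image is assumed. For a large class of residually reducible representations the criterion is that every non-zero residual quotient has positive core rank. Two-dimensional examples show that surjectivity can fail when the criterion does.
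\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Background to the problem}
Mazur and Rubin \cite{MRkoly} recast Kolyvagin's derivative construction as a homomorphism from Euler systems to Kolyvagin systems, and in \cite{MRselmer} they asked for a version in higher rank. This was supplied by Burns, Sakamoto and Sano \cite{BSS}, whose main theorem has two parts.

The first part constructs a homomorphism $\cD_r\colon \ES_r(T)\to \KS_r(A)$ for a representation $T$ over a Gorenstein order and $A=T/p^mT$. It requires $\Fr_\fq^{p^k}-1$ to be injective on $T$ for all auxiliary primes $\fq$ and all $k$, and it is proved by reduction to the rank one method of \cite{MRkoly}. The second part says that $\cD_r$ is surjective. Besides two local conditions, it assumes that
\begin{itemize}
\item the residual representation is irreducible;
\item two first cohomology groups of a finite Galois group vanish;
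\item the auxiliary primes form a single Frobenius class; and
\item $p>3$.
\end{itemize}
These assumptions serve to show that a graph of `core vertices' is connected, and hence that $\KS_r(A)$ is free of rank one.

There has been much progress since. Sakamoto \cite{Sak} treated a residually self-dual setting with $p=3$. Bullach and Burns \cite{BB} constructed a derivative homomorphism for Nekov\'a\v{r}--Selmer complexes over complete Gorenstein rings. For odd $p$ and coefficients in a discrete valuation ring, Sakamoto and Kurihara \cite{SK} proved under suitable hypotheses that $\ES_r(T)$ is free of rank one over an Iwasawa algebra. They also obtain $\cD_r$ from \cite{BSS} together with a twisting argument, and compute its image in terms of Tamagawa factors under hypotheses of Mazur--Rubin type. Xu \cite{Xu} has proved Euler system bounds without big image hypotheses, by a different method, for absolutely irreducible residual representations. As far as we know, every previous theorem on the surjectivity of $\cD_r$ assumes residual irreducibility.

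\subsection{Overview of the solution}
We attach a variable $t_\fq$ to each auxiliary prime and write a Kolyvagin system as a series $\kappa=\sum_\fd\kappa_\fd t^\fd$ of degree at most one in each variable. The axioms then become the linear equations
\[ (v_\fq-t_\fq\varphi_\fq)(\kappa)=0, \]
in which $v_\fq$ and $\varphi_\fq$ measure the singular and finite parts of a class at $\fq$.

To construct $\cD_r$, we observe that the term of level $\fn$ of an Euler system takes values in the ideal $\prod_{\fq\mid\fn}(P_\fq,s_\fq)$ of an Iwasawa algebra. Here $P_\fq$ is an Euler factor and $1+s_\fq$ generates inertia at $\fq$. We divide by $\prod P_\fq$ and put $t_\fq=s_\fq/P_\fq$. The defining relation of the tame Galois group then yields the equations above. This replaces the rank one theorem of \cite{MRkoly}.

To solve the equations we use unique factorization in polynomial rings in place of the graph of core vertices. Rado's theorem on independent transversals \cite{Rado} turns the outcome into a necessary and sufficient condition on Selmer groups.

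Several ingredients are borrowed. The ideal above is a dual form of Rubin's universal Euler system \cite[Chap.~4]{R} (see also \cite{AO}). Contraction to rank one goes back to Rubin and Perrin-Riou, and we use it in the form given in \cite{BSS}. The Euler systems with which we prove surjectivity are the determinantal systems of Burns and Sano \cite{BS}.

\subsection{A summary of results}
Let $p$ be any prime, $K$ a number field and $\cR$ a complete noetherian local ring with finite residue field $k$ of characteristic $p$. Let $T$ be a representation of $G_K$ on a free $\cR$-module of finite rank, unramified outside a finite set $S$ that contains the archimedean and $p$-adic places. Put $\overline T=T\otimes k$. We retain the two hypotheses that underlie the definition of Euler systems in \cite{BSS}: $\overline T^{G_K}=0$, and the systems extend over a suitable $\ZZ_p^d$-extension (Hypothesis \ref{hyp ES}).

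Let $R$ be a finite self-injective quotient of $\cR$ with maximal ideal $\fm$, let $A=T\otimes R$, and let $\cP$ be a non-empty set of Kolyvagin primes for $A$. We write $\cF$ for the Selmer structure of \S\ref{sec constr}, which is compared with the canonical structure in Remark \ref{rem can}. The local conditions mentioned above take the following form.

\begin{hypothesis}\label{hyp loc}\
\begin{itemize}
\item[(a)] For each real place $v$, the kernel $T_v^-$ of $1+c_v$ on $T$ is an $\cR$-module direct summand, where $c_v$ is complex conjugation. Moreover $r=\sum_{v\text{ real}}\rk T_v^-+r_2(K)\rk T\geq1$, where $r_2(K)$ is the number of complex places.
\item[(b)] $H^0(K_v,\overline T^*(1))=0$ for each finite place $v$ in $S$.
\end{itemize}
\end{hypothesis}

For odd $p$ the first sentence of (a) is automatic, and these are the conditions of \cite[Cor.~6.17]{BSS}. Our main result is as follows.

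\begin{theorem}[Theorems \ref{thm der} and \ref{thm surj}]\label{intro1}\
\begin{itemize}
\item[(i)] For every $r\geq1$ there is a canonical homomorphism
\[ \cD_r\colon \ES_r(T)\to\KS_r(A,\cF,\cP) \]
such that $\cD_r(c)_1$ is the reduction of $c_K$.
\item[(ii)] Assume Hypothesis \ref{hyp loc}, and let $\cP$ be a Chebotarev set, for instance the set of all Kolyvagin primes. If $\KS_r(A,\cF,\cP)$ is finite, then it is free of rank one over $R$ and $\cD_r$ is surjective.
\end{itemize}
\end{theorem}

The next result says when the conclusion of (ii) holds. For $\cQ\subseteq\cP$ put
\begin{equation}\label{iota}
\iota(\cQ)=\inf_{\fa,\fb}\bigl(\dim_k H^1_{\cF^\fa_\fb}(K,A)[\fm]-\nu(\fa)\bigr).
\end{equation}
Here $\fa$ and $\fb$ run over square-free products of primes in $\cP\setminus\cQ$ and $\cQ$ respectively, $\nu(\fa)$ is the number of prime factors of $\fa$, and $\cF^\fa_\fb$ is relaxed at $\fa$ and strict at $\fb$.

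\begin{theorem}[Theorems \ref{thm crit} and \ref{thm surj}]\label{intro2}
Assume Hypothesis \ref{hyp loc}, and let $\cP$ be arbitrary. Then $\KS_r(A,\cF,\cP)$ is free of rank one if and only if $\iota(\cQ)<r$ for every non-empty $\cQ\subseteq\cP$. In that case $\cD_r$ is surjective.
\end{theorem}

The criterion becomes explicit if the composition factors of $\overline T$ are separated by Kolyvagin primes and each satisfies the usual cohomological conditions (Hypothesis \ref{hyp sep}).

\begin{theorem}[Theorem \ref{thm stable} and Corollary \ref{cor stable}]\label{intro3}
Assume Hypotheses \ref{hyp loc} and \ref{hyp sep}. If every non-zero quotient of $\overline T$ has positive core rank, then $\KS_r(A,\cF,\cP)$ is free of rank one and $\cD_r$ is surjective. Otherwise $\KS_r(A,\cF,\cP)$ is infinite.
\end{theorem}

The surjectivity theorem of \cite{BSS} is the case in which $\overline T$ is irreducible and $p>3$. Whenever the criterion holds, Euler systems also bound the Fitting ideals of the dual Selmer group, with no error term (Corollary \ref{cor fitt}).

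One might hope that Hypothesis \ref{hyp loc} alone implies surjectivity. This is false, even when all Kolyvagin primes are used.

\begin{theorem}[Theorem \ref{thm eis}]\label{intro4}
Let $V$ be an odd, irreducible, residually reducible two-dimensional representation of $G_\QQ$ as in \S\ref{sec eis}. Every stable lattice in $V$ satisfies Hypothesis \ref{hyp loc}, but $\cD_1$ is surjective for exactly one homothety class of lattices.
\end{theorem}

We do not decide in general whether $\cD_r$ is surjective when its target is infinite. However, its image is finite whenever $\ES_r(T)$ is finitely generated over the Iwasawa algebra, as it is in \cite[Th.~1.1]{SK}. In those cases, for Chebotarev sets, the criterion of Theorem \ref{intro2} is also necessary for surjectivity.

\subsection{Organization}
Section \ref{sec pre} contains preliminaries. In \S\ref{sec KS} we study Kolyvagin systems for an arbitrary Selmer structure. In \S\ref{sec ES} we construct $\cD_r$ and prove the results on surjectivity, and in \S\ref{sec eis} we prove Theorem \ref{intro4}.

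\subsection{Some general notation}
We write $X^*$ for the linear dual of a module $X$, and $\dim$ for dimension over $k$. A cohomology class and a cocycle representing it are denoted by the same letter. A class \emph{vanishes at} a prime if its localization there is zero. The set of square-free products of primes in $\cQ$ is $\cN(\cQ)$, and $\cN=\cN(\cP)$. We put $S_\fn=S\cup\{\fq\mid\fn\}$.

The fields $K(1)$ and $K(\fq)$ are the maximal $p$-extensions of $K$ in the ray class fields of conductor $1$ and $\fq$. We put $K(\fn)=K(1)\prod_{\fq\mid\fn}K(\fq)$ and $G_\fq=\Gal(K(\fq)/K(1))$. The notation for Selmer structures is that of \cite[\S3.1]{BSS}; in particular $\cF(\fd)$ is transverse at $\fd$. `Global duality' means the exact sequence of \cite[Th.~2.3.4]{MRkoly}. Numbered references to \cite{BSS} are to the arXiv version of May 2018.

\section{Preliminaries}\label{sec pre}

In this section and the next, $(R,\fm)$ is any finite self-injective local ring with residue field $k$ of characteristic $p$. We fix a generator $\varsigma$ of $R[\fm]$ and use it to identify $R[\fm]$ with $k$. Further, $A$ is a representation of $G_K$ on a free $R$-module of finite rank, unramified outside $S$. It cuts out a field $K(A)$, and we put $\overline A=A\otimes k\simeq A[\fm]$.

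\subsection{Exterior power biduals}
Put $\bigcap^rX=(\bigwedge^rX^*)^*$. Elements of $\bigwedge^iX^*$ act by contraction $\bigcap^rX\to\bigcap^{r-i}X$. Let $Y\subseteq X$ be finite $R$-modules and $f\in X^*$. By \cite[Prop.~2.4 and Cor.~2.6]{BSS}, $\bigcap^rY$ is a submodule of $\bigcap^rX$ and
\begin{gather}
{\bigcap}^rY=\Bigl\{x\in{\bigcap}^rX : \Phi(x)\in Y\text{ for all }\Phi\in{\bigwedge}^{r-1}X^*\Bigr\},\label{bid1}\\
{\bigcap}^r\ker(f)=\Bigl\{x\in{\bigcap}^rX: f(x)=0\Bigr\}.\label{bid2}
\end{gather}
Since $X^*/\fm X^*$ is the $k$-dual of $X[\fm]$, we also have, compatibly with contraction,
\begin{equation}\label{bid3}
\Bigl({\bigcap}^rX\Bigr)[\fm]={\bigwedge}^r_k\bigl(X[\fm]\bigr).
\end{equation}

\subsection{Kolyvagin primes}\label{sec primes}
Let $M_0$ be the characteristic of $R$. Put $M=M_0$ if $p$ is odd and $M=2M_0$ if $p=2$, and let $K_M=K(\mu_M,(\cO_K^\times)^{1/M})K(1)$. A prime $\fq\notin S$ is a \emph{Kolyvagin prime} if it splits completely in $K_M$ and $A/(\Fr_\fq-1)A\simeq R$. By class field theory, $M$ then divides $|G_\fq|$, which divides $\Nq-1$. Hence
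\begin{equation}\label{binom}
|G_\fq|\equiv\binom{|G_\fq|}{2}\equiv\Nq-1\equiv\binom{\Nq}{2}\equiv0\pmod{M_0}.
\end{equation}

For such $\fq$, fix a Frobenius element $\phi_\fq\in G_{K_\fq}$ acting trivially on $K(\fq)$. Fix also an element $\sigma_\fq$ of the inertia group that generates its maximal pro-$p$ quotient; its image generates $G_\fq$. Evaluation at $\phi_\fq$ and $\sigma_\fq$ gives
\[ H^1(K_\fq,A)\simeq A/(\Fr_\fq-1)A\oplus A^{\Fr_\fq=1}. \]
Define $Q_\fq$ by $\det(1-Y\Fr_\fq\mid A)=(Y-1)Q_\fq(Y)$. Then $Q_\fq(\Fr_\fq^{-1})$ maps the first summand isomorphically to the second \cite[\S3.1.4]{BSS}. Fix an identification $A^{\Fr_\fq=1}=R$ and put
\[ v_\fq(x)=x(\sigma_\fq),\qquad \varphi_\fq(x)=Q_\fq(\Fr_\fq^{-1})x(\phi_\fq). \]
The kernels of $v_\fq$ and $\varphi_\fq$ are the unramified and the transverse submodules. On unramified classes $\varphi_\fq$ is the finite-singular map, with $G_\fq\otimes R$ trivialized by $\sigma_\fq$.

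All of this applies to $A^*(1)$ too. The transverse submodules for $A$ and $A^*(1)$ are orthogonal complements, even if $p=2$. Indeed, they have complementary orders, and the cup product of two homomorphisms $G_\fq\to R$ is a multiple of $\binom{|G_\fq|}{2}$ in $H^2(G_\fq,R)$.

\subsection{Application of the Chebotarev density theorem}
Let $L/K$ be a finite Galois extension containing $K(A)K_M$. Let $\cC\subseteq G_K$ be the preimage of a non-empty union of conjugacy classes of $\Gal(L/K)$, and let $\cP_\cC$ be the set of primes unramified in $L$ with Frobenius in $\cC$. A \emph{Chebotarev set} is the complement of a finite subset in some $\cP_\cC$.

Let $X$ be a finite $\Gal(L/K)$-module. For $x\in H^1(K,X)$ and $\tau\in G_K$, let $x_\tau\colon G_L\to X/(\tau-1)X$ be the homomorphism induced by $x$.

\begin{lemma}\label{cheb}\
\begin{itemize}
\item[(i)] If $x$ vanishes on $\cP_\cC$ outside a set of density zero, then $x(g)\in(g-1)X$ and $x_g=0$ for all $g\in\cC$.
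\item[(ii)] Let $\cC$ be the preimage of the class of $\tau$, and let $Z\subseteq H^1(K,X)$. If $\{x_\tau:x\in Z\}$ is infinite, then the primes of $\cP_\cC$ at which all of $Z$ vanishes have density zero.
\end{itemize}
\end{lemma}

\begin{proof}
Any finite set of classes is inflated from a finite Galois extension $L'/K$ containing $L$. At a prime unramified in $L'$ with Frobenius $g$, such a class $x$ vanishes if and only if $x(g)\in(g-1)X$. Moreover $x(\gamma g)=x(\gamma)+x(g)$ for $\gamma\in G_L$. Claim (i) now follows from Chebotarev's theorem.

For finite $Z'\subseteq Z$, the $\gamma\in G_L$ with $x(\gamma\tau)\in(\tau-1)X$ for all $x\in Z'$ form at most one coset of $\bigcap_{x\in Z'}\ker(x_\tau)$. As $X$ is finite, the index of this subgroup is unbounded as $Z'$ grows. This gives (ii).
\end{proof}

\section{Kolyvagin systems}\label{sec KS}

In this section $\cF$ is any Selmer structure on $A$ with $S(\cF)=S$, $\cP$ is any non-empty set of Kolyvagin primes, and $r\geq1$.

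\subsection{Definition}
A Kolyvagin system of rank $r$ is a family of elements $\kappa_\fd\in\bigcap^rH^1_{\cF(\fd)}(K,A)$, for $\fd\in\cN$, with $v_\fq(\kappa_{\fd\fq})=\varphi_\fq(\kappa_\fd)$ whenever $\fq\nmid\fd$ \cite[\S5.1]{BSS}. These form a module $\KS_r=\KS_r(A,\cF,\cP)$.

Put $H_\fn=H^1_{\cF^\fn}(K,A)$ and $\overline H_\fn=H_\fn[\fm]$. Take variables $t_\fq$ for $\fq\in\cP$, and put
\[ t^\fd=\prod_{\fq\mid\fd}t_\fq,\qquad L_\fq=v_\fq-t_\fq\varphi_\fq. \]
A formal sum $\kappa=\sum_{\fd\in\cN}\kappa_\fd t^\fd$ is called a \emph{multi-affine series}. We write $\kappa^{(\fn)}$ for the polynomial obtained by setting $t_\fq=0$ for all $\fq\nmid\fn$.

\begin{lemma}\label{series}
$\KS_r$ is the module of multi-affine series $\kappa$ with coefficients in $\bigcup_\fn\bigcap^rH_\fn$ such that $L_\fq(\kappa)=0$ for all $\fq\in\cP$. Its submodule $\KS_r[\fm]$ consists of the solutions with coefficients in $\bigcup_\fn\bigwedge^r_k\overline H_\fn$.
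\end{lemma}

\begin{proof}
The terms of degree $0$, $1$ and $2$ in $t_\fq$ of the equation $L_\fq(\kappa)=0$ say that
\[ v_\fq(\kappa_\fd)=0,\qquad v_\fq(\kappa_{\fd\fq})=\varphi_\fq(\kappa_\fd),\qquad\varphi_\fq(\kappa_{\fd\fq})=0 \]
for $\fd$ prime to $\fq$. Now use \eqref{bid2} and \eqref{bid3}.
\end{proof}

\subsection{A criterion for freeness}
For coprime $\fa,\fb\in\cN$ put
\[ \delta(\fa,\fb)=\dim H^1_{\cF^\fa_\fb}(K,A)[\fm]-\nu(\fa). \]
This does not increase when $\fa$ or $\fb$ is replaced by a multiple. Define $\iota(\cQ)$ by \eqref{iota}. The following is Hypothesis 4.2 of \cite{BSS}.

\begin{hypothesis}\label{hyp large}
For some $\fn\in\cN$, the group $H^1_{(\cF^*)_\fn}(K,A^*(1))$ is zero and $H_\fn$ is free of rank $r+\nu(\fn)$.
\end{hypothesis}

Assume this, and call such $\fn$ \emph{large}. If $\fn$ is large and $\fn\mid\fn'$, then global duality gives an exact sequence $0\to H_\fn\to H_{\fn'}\to R^{\nu(\fn'/\fn)}\to0$. So $\fn'$ is large, and the module $\mathrm{SS}_r=\varprojlim\bigcap^{r+\nu(\fn)}H_\fn$ of Stark systems is free of rank one. The definition of the regulator $\Reg_r\colon\mathrm{SS}_r\to\KS_r$ in \cite[\S5.2]{BSS} is formal and applies to any $\cP$. Fix a basis $\epsilon$ of $\mathrm{SS}_r$, and put $z=\Reg_r(\epsilon)$ and $\bar z=\varsigma z$. For large $\fn$, the element $\epsilon_\fn$ is a basis of $\det H_\fn$, and for $\fd\mid\fn$ we have
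\begin{equation}\label{zd}
z_\fd=\pm\Bigl(\bigwedge_{\fq\mid\fd}\varphi_\fq\wedge\bigwedge_{\fq\mid\fn/\fd}v_\fq\Bigr)(\epsilon_\fn).
\end{equation}

For large $\fn$ divisible by $\fa\fb$, global duality also gives an exact sequence
\[ 0\to H^1_{\cF^\fa_\fb}(K,A)\to H_\fn\to R^{\nu(\fn)-\nu(\fa)+\nu(\fb)}\to H^1_{(\cF^*)^\fb_\fa}(K,A^*(1))^*\to0. \]
Reducing the middle map modulo $\fm$, we find
\[ \delta(\fa,\fb)-r=\dim H^1_{(\cF^*)^\fb_\fa}(K,A^*(1))[\fm]-\nu(\fb). \]
In particular $\iota(\emptyset)=r$. Given $\cQ$ and $\fb\in\cN(\cQ)$, let $Y_\fb$ be the space of classes in $H^1_{(\cF^*)^\fb}(K,A^*(1))[\fm]$ that vanish on $\cP\setminus\cQ$. Then
\begin{equation}\label{dual iota}
\iota(\cQ)\geq r\iff\dim Y_\fb\geq\nu(\fb)\text{ for all }\fb\in\cN(\cQ).
\end{equation}

\begin{theorem}\label{thm crit}
Under Hypothesis \ref{hyp large} the following are equivalent.
\begin{itemize}
\item[(i)] $\Reg_r$ is bijective.
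\item[(ii)] $\KS_r$ is free of rank one.
\item[(iii)] $\iota(\cQ)<r$ for every non-empty $\cQ\subseteq\cP$.
\end{itemize}
\end{theorem}

For $\kappa\in\KS_r$ put $I_i(\kappa)=\sum_{\nu(\fd)=i}\im(\kappa_\fd)$.

\begin{corollary}\label{cor fitt}
If these conditions hold, then for all $\kappa\in\KS_r$ and $i\geq0$ one has $I_i(\kappa)\subseteq\Fitt^i_R(H^1_{\cF^*}(K,A^*(1))^*)$. Equality holds if $i=0$ and $\kappa$ is a basis.
\end{corollary}

\begin{proof}
We may take $\kappa=z$. For large $\fn$, the matrix whose rows are the forms $v_\fq$ on $H_\fn$ presents $H^1_{\cF^*}(K,A^*(1))^*$. By \eqref{zd}, $\im(z_\fd)$ is the ideal of maximal minors of a matrix that differs from this one in $\nu(\fd)$ rows. Expand along those rows.
\end{proof}

\subsection{The proof of Theorem \ref{thm crit}}
Clearly (i) implies (ii). That (ii) implies (iii) follows from the next result, which does not need Hypothesis \ref{hyp large}. We write $k(t)$ for the field of rational functions in the $t_\fq$.

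\begin{proposition}\label{many}
If $\iota(\cQ)\geq r$, then there is a non-zero $w\in\KS_r[\fm]$ that involves no variable $t_\fq$ with $\fq\in\cQ$. Consequently:
\begin{itemize}
\item[(i)] if some non-empty $\cQ$ has $\iota(\cQ)\geq r$, then $\KS_r$ is not free of rank one;
\item[(ii)] if the union of all such $\cQ$ is infinite, then $\KS_r$ is infinite.
\end{itemize}
\end{proposition}

\begin{proof}
For $\fa\in\cN(\cP\setminus\cQ)$, let $Z_\fa$ be the space of classes in $\overline H_\fa$ that vanish on $\cQ$. Then $\dim Z_\fa-\nu(\fa)\geq r$. Choose an ideal at which this difference is minimal, and from now on consider only its multiples. For these, $\fa\mid\fa'$ gives an exact sequence
\begin{equation}\label{Zseq}
0\to Z_\fa\to Z_{\fa'}\xrightarrow{(v_\fq)}k^{\nu(\fa'/\fa)}\to0.
\end{equation}
Let $e(\fa)\geq r$ be the dimension of the common kernel on $Z_\fa\otimes k(t)$ of the $L_\fq$ with $\fq\mid\fa$. Choose $\fa_0$ with $e=e(\fa_0)$ minimal. Choose $\fc\mid\fa_0$ so that, on $Z_{\fa_0}\otimes k(t)$, the $L_\fq$ with $\fq\mid\fa_0/\fc$ are a basis of the span of the $L_\fq$ with $\fq\mid\fa_0$. For each multiple $\fa$ of $\fa_0$ take a basis $\eta_\fa$ of $\det Z_\fa$, and put
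\[ y_\fa=\Bigl(\bigwedge_{\fq\mid\fa/\fc}L_\fq\Bigr)(\eta_\fa)\in\Bigl({\bigwedge}^eZ_\fa\Bigr)[t]. \]
This is multi-affine, and $y_{\fa_0}\neq0$. By \eqref{Zseq}, setting $t_\fq=0$ for $\fq\mid\fa'/\fa$ takes $y_{\fa'}$ to a non-zero scalar multiple of $y_\fa$. Hence $y_\fa\neq0$, and the $L_\fq$ with $\fq\mid\fa/\fc$ have a common kernel of dimension $e$. By the minimality of $e$, every $L_\fq$ with $\fq\mid\fa$ vanishes on this kernel, and so kills $y_\fa$.

After rescaling along a cofinal chain of ideals, the $y_\fa$ are the truncations of a non-zero multi-affine series $y$. It is killed by $L_\fq$ for $\fq\notin\cQ$, and by both $v_\fq$ and $\varphi_\fq$ for $\fq\in\cQ$. Contracting $y$ with $e-r$ suitable $k$-linear forms on $\bigcup Z_\fa$ gives the required $w\neq0$.

By Lemma \ref{series}, $t_\fq w$ lies in $\KS_r[\fm]$ for each $\fq\in\cQ$. So $\dim\KS_r[\fm]\geq2$ if $\cQ\neq\emptyset$, which proves (i). Claim (ii) follows because a non-zero series is divisible by only finitely many $t_\fq$.
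\end{proof}

\begin{lemma}\label{rado}
Assume Hypothesis \ref{hyp large} and condition (iii). For every $\fl\in\cP$ there is $\fd\in\cN$ prime to $\fl$ with $\varphi_\fl(\bar z_\fd)\neq0$.
\end{lemma}

\begin{proof}
Rado's theorem \cite{Rado} says that a finite family of finite subsets of a vector space has a linearly independent system of representatives if every $m$ of its members together span a space of dimension at least $m$.

Suppose the lemma fails for $\fl$, and let $\fn$ be large and divisible by $\fl$. Consider the sets $\{v_\fq,\varphi_\fq\}$ of linear forms on $\overline H_\fn$ for $\fq\mid\fn$, with the set for $\fl$ listed twice. By \eqref{zd} this family has no independent system of representatives. Hence for some $\fb\mid\fn$ the forms $v_\fq,\varphi_\fq$ with $\fq\mid\fb$ span a space of dimension at most $\nu(\fb)$, and at most $\nu(\fb)-1$ if $\fl\nmid\fb$. Equivalently,
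\begin{equation}\label{hall}
\delta(\fn/\fb,\fb)\geq r,\quad\text{with strict inequality if }\fl\nmid\fb.
\end{equation}
Let $\Xi_\fn$ be the set of $\cQ\subseteq\cP$ for which $\fb=\prod_{\fq\in\cQ,\,\fq\mid\fn}\fq$ satisfies \eqref{hall}. It is a non-empty closed subset of the compact space $\{0,1\}^\cP$. By the monotonicity of $\delta$, we have $\Xi_{\fn'}\subseteq\Xi_\fn$ if $\fn\mid\fn'$. So some $\cQ$ lies in every $\Xi_\fn$. Then $\iota(\cQ)\geq r$, and $\iota(\cQ)>r$ if $\fl\notin\cQ$. As $\iota(\emptyset)=r$, the set $\cQ$ is non-empty, contrary to (iii).
\end{proof}

\begin{proof}[Proof that (iii) implies (i)]
Lemma \ref{rado} shows that $\bar z\neq0$. Let $\kappa\in\KS_r[\fm]$, and take a large $\fn$ with $\bar z^{(\fn)}\neq0$. By the same lemma, there is a multiple $\fn'$ of $\fn$ such that $\varphi_\fl(\bar z^{(\fn')})\neq0$ for all $\fl\mid\fn$.

Up to sign, the coefficients of $\bigwedge_{\fq\mid\fn'}L_\fq$ are the wedge products in \eqref{zd}. So these $L_\fq$ are independent on $\overline H_{\fn'}\otimes k(t)$, and their common kernel has dimension $r$. The elements of $\bigwedge^r\overline H_{\fn'}\otimes k(t)$ killed by all of them therefore form a line. Choose a generator $w$ of this line whose coordinates are polynomials without common factor. By unique factorization,
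\[ \bar z^{(\fn')}=gw,\qquad\kappa^{(\fn')}=hw \]
for polynomials $g$ and $h$.

Let $\fl\mid\fn$. If $w$ did not involve $t_\fl$, then $L_\fl(w)=0$ would give $\varphi_\fl(w)=0$, contrary to the choice of $\fn'$. So $w$ involves $t_\fl$. Since $gw$ and $hw$ have degree at most one in $t_\fl$, neither $g$ nor $h$ involves $t_\fl$. Setting $t_\fq=0$ for all $\fq\nmid\fn$ therefore turns $g$ and $h$ into constants. The first is non-zero, as $\bar z^{(\fn)}\neq0$. Thus $\kappa^{(\fn)}\in k\bar z^{(\fn)}$.

Letting $\fn$ grow, we obtain $\KS_r[\fm]=k\bar z$. Hence $\KS_r$ embeds in the injective hull of $k$, which is $R$. Since $\varsigma z\neq0$, the submodule $Rz$ is free, and so $\KS_r=Rz$.
\end{proof}

\subsection{Chebotarev sets of primes}

\begin{theorem}\label{thm dich}
Assume Hypothesis \ref{hyp large}, and let $\cP$ be a Chebotarev set. Then $\KS_r$ is either free of rank one or infinite.
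\end{theorem}

\begin{proof}
Let $L$ and $\cC$ define $\cP$. By Theorem \ref{thm crit} and Proposition \ref{many}, it suffices to show that if $\iota(\cQ)\geq r$ for a finite non-empty $\cQ$, then $\iota(\cQ')\geq r$ for an infinite $\cQ'$.

Let $\fb$ be the product of the primes in $\cQ$. By Lemma \ref{cheb}(i), each $y\in Y_\fb$ satisfies $y(g)\in(g-1)A^*(1)$ and $y_g=0$ for all $g\in\cC$. Taking $g=\phi_\fq$ shows that $y$ is transverse at each $\fq\in\cQ$. By Hypothesis \ref{hyp large}, the map $(v_\fq)_{\fq\in\cQ}\colon Y_\fb\to k^{\nu(\fb)}$ is therefore injective. By \eqref{dual iota} it is bijective. Fix $\fl\in\cQ$, and choose $y\in Y_\fb$ that is non-zero at $\fl$ and vanishes at all other primes of $\cP$.

For large $\fn$, global reciprocity shows that $H_\fn$ is orthogonal to $y$ at $\fl$. Thus $\varphi_\fl(H_\fn)\subseteq\fm$, and so $\varphi_\fl(\overline H_\fn)=0$. Writing $\tau=\phi_\fl$, we have shown that
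\begin{equation}\label{xtau}
x(\tau)\in(\tau-1)A\quad\text{for all }x\in{\bigcup}_\fn\overline H_\fn.
\end{equation}

Consider the span of $y(G_L)$ in $A^*(1)[\fm]\simeq\overline A^*(1)$. It is $G_K$-stable and contains $y(\sigma_\fl)$, which spans the line fixed by $\tau$. It lies in $(g-1)\overline A^*(1)$ for each $g\in\cC$, because $y_g=0$ and $(g-1)A^*(1)$ is a free direct summand. Its annihilator $N\subseteq\overline A\simeq A[\fm]$ is thus a submodule satisfying
\[ \overline A^{g=1}\subseteq N\subseteq(\tau-1)\overline A\qquad(g\in\cC). \]
Let $x\in\overline H_\fn$. By the first inclusion, the homomorphism $G_L\to A[\fm]/N$ induced by $x$ is unramified outside $S$. So $x(G_{L'})\subseteq N$, where $L'$ is the maximal abelian extension of $L$ of exponent $p$ unramified outside $S$. This field is finite and Galois over $K$, and is independent of $x$ and $\fn$.

By the second inclusion and \eqref{xtau}, we have $x(g)\in(g-1)A$ for all $g\in G_{L'}\tau$, and hence for all conjugates of such $g$. Let $\cQ'$ be the infinite set of primes in $\cP$ whose Frobenius in $\Gal(L'/K)$ is conjugate to $\tau$. Then $\varphi_\fq(\overline H_\fn)=0$ for all $\fq\in\cQ'$ and all $\fn$. It follows that $\delta(\fa,\fb')=\delta(\fa,1)\geq r$ for $\fb'\in\cN(\cQ')$, so that $\iota(\cQ')\geq r$.
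\end{proof}

\subsection{Residually reducible representations}
Let $V_1,\dots,V_s$ be the composition factors of $\overline A$, listed with multiplicity.

\begin{hypothesis}\label{hyp sep}
There are a finite Galois extension $L/K$ containing $K(A)K_M$ and elements $\tau_1,\dots,\tau_s\in G_K$ such that, for each $j$:
\begin{itemize}
\item[(i)] $\tau_j$ has the eigenvalue $1$ on $V_j$ and on no other $V_i$;
\item[(ii)] $\cP$ contains a Chebotarev set $\cP_j$ defined by the class of $\tau_j$ in $\Gal(L/K)$;
\item[(iii)] $H^i(L/K,V_j)=H^i(L/K,V_j^*(1))=0$ for $i=0,1$.
\end{itemize}
\end{hypothesis}

Hypotheses 3.2 and 3.3 of \cite{BSS} imply this with $s=1$. Each quotient $W$ of $\overline A$ inherits a Selmer structure, and its \emph{core rank} is
\[ \chi(W)=\dim H^1_\cF(K,W)-\dim H^1_{\cF^*}(K,W^*(1)). \]

\begin{theorem}\label{thm stable}
Assume Hypotheses \ref{hyp large} and \ref{hyp sep}. If $\chi(W)>0$ for every non-zero quotient $W$ of $\overline A$, then $\KS_r$ is free of rank one. Otherwise it is infinite.
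\end{theorem}

Let $X$ be a quotient of $\overline A$, respectively the module $A^*(1)$. For $x\in H^1(K,X)[\fm]$, let $X_x\subseteq X[\fm]$ be the span of $x(G_L)$. We say that $x$ \emph{involves} $j$ if $V_j$, respectively $V_j^*(1)$, is a composition factor of $X_x$.

\begin{lemma}\label{involve}
Assume Hypothesis \ref{hyp sep}.
\begin{itemize}
\item[(i)] The class $x$ comes from $H^1(K,X_x)$. In particular, if $x\neq0$ then it involves some $j$.
\item[(ii)] If $x$ involves $j$, then $x_{\tau_j}\neq0$, and the primes of $\cP_j$ at which $x$ does not vanish do not have density zero.
\item[(iii)] If $x$ is ramified at a prime of $\cP_j$, then $x$ involves $j$.
\end{itemize}
\end{lemma}

\begin{proof}
The image of $x$ in $H^1(K,X/X_x)$ lies in $H^1(L/K,X/X_x)$, which is zero by d\'evissage. This proves (i).

If $x$ involves $j$, then $\tau_j-1$ is bijective on $X[\fm]/X_x$. So $x_{\tau_j}=0$ would give $X[\fm]\subseteq(\tau_j-1)X$. For a quotient of $\overline A$ this is false, since $\tau_j$ has the eigenvalue $1$. For $X=A^*(1)$ it is false, since $X\to X/(\tau_j-1)X\simeq R$ splits. Together with Lemma \ref{cheb}(i), this proves (ii).

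If $x$ is ramified at $\fq\in\cP_j$, then $x(\sigma_\fq)$ is a non-zero vector of $X_x$ fixed by $\Fr_\fq$. This proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm stable}]
For a quotient $W$ of $\overline A$ and $\fb\in\cN$, global duality gives
\begin{equation}\label{GW}
\dim H^1_{(\cF^*)^\fb}(K,W^*(1))=\dim H^1_{\cF_\fb}(K,W)-\chi(W)+\sum_{\fq\mid\fb}\dim W/(\Fr_\fq-1)W.
\end{equation}
Each term of the sum is $0$ or $1$. Also $H^1(K,W^*(1))\to H^1(K,A^*(1))$ is injective, as $A^*(1)$ has no trivial composition factor.

Suppose that $W\neq0$ and $\chi(W)\leq0$. Let $\cQ$ be the infinite set of $\fq\in\cP$ with $W/(\Fr_\fq-1)W\neq0$. For $\fq\in\cP\setminus\cQ$ we have $H^1(K_\fq,W^*(1))=0$. So for $\fb\in\cN(\cQ)$ the group on the left of \eqref{GW} embeds in $Y_\fb$, and it has dimension at least $\nu(\fb)$. By \eqref{dual iota} and Proposition \ref{many}, $\KS_r$ is infinite.

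Conversely, suppose that $\KS_r$ is not free of rank one. By Theorem \ref{thm crit} there is a non-empty $\cQ$ with $\iota(\cQ)\geq r$. Put $Y=\bigcup_\fb Y_\fb$, which is non-zero by \eqref{dual iota}. The span of all $y(G_L)$ with $y\in Y$ is $W^*(1)$ for some quotient $W$ of $\overline A$. By Lemma \ref{involve}(i), $W\neq0$ and $Y_\fb\subseteq H^1_{(\cF^*)^\fb}(K,W^*(1))$.

Let $V_j$ be a factor of $W$. Some $y\in Y$ involves $j$, and $y$ vanishes on $\cP\setminus\cQ$, so $\cQ\cap\cP_j$ is infinite. For $\fb\in\cN(\cQ\cap\cP_j)$, the kernel of $y\mapsto y_{\tau_j}$ on $Y_\fb$ lies in $Y_1$, by Lemma \ref{involve}(ii) and (iii). As $\dim Y_\fb\geq\nu(\fb)$, there are infinitely many distinct $y_{\tau_j}$. By Lemma \ref{cheb}(ii), $\cP_j\setminus\cQ$ has density zero.

This holds for every factor $V_j$ of $W$. By Lemma \ref{involve}, no non-zero class in $H^1(K,W)$ vanishes on $\cQ$. We may thus choose $\fb\in\cN(\cQ)$ with $H^1_{\cF_\fb}(K,W)=0$. Then \eqref{dual iota} and \eqref{GW} give $\nu(\fb)\leq\dim Y_\fb\leq\nu(\fb)-\chi(W)$, so that $\chi(W)\leq0$.
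\end{proof}

\section{Euler systems and Kolyvagin systems}\label{sec ES}

\subsection{Definition}
Let $\cR$, $T$, $R$ and $A$ be as in the introduction. Let $\cK/K$ be an abelian pro-$p$ extension in which all archimedean places split completely. Throughout this section we assume the following.

\begin{hypothesis}\label{hyp ES}\
\begin{itemize}
\item[(i)] $\overline T^{G_K}=0$.
\item[(ii)] $\cK$ contains $K(\fq)$ for all $\fq\notin S$, and a $\ZZ_p^d$-extension $K_\infty/K$ in which no finite place splits completely.
\end{itemize}
\end{hypothesis}

For a Gorenstein order these are Hypotheses 6.1 and 6.7 of \cite{BSS}. Indeed, the former says that $H^0(F,T)$ and $H^1(\cO_{F,S(F)},T)[p]$ vanish for the finite subextensions $F$ of $\cK/K$. This means $H^0(F,T/pT)=0$, which is equivalent to (i) because $F/K$ is a $p$-extension.

Let $F\subseteq\cK$ be finite over $K$ or over $K_\infty$. Let $S(F)$ be the union of $S$ and the primes ramified in $F$, and let $\Sigma\supseteq S(F)$ be finite. Put $\Lambda_F=\cR[[\Gal(F/K)]]$. For a finitely generated $\Lambda_F$-module $N$, let $g\in G_K$ act on $T\otimes N=T\otimes_\cR N$ as $g\otimes g^{-1}$. For finite $F/K$, Shapiro's lemma gives $H^1(\cO_{K,\Sigma},T\otimes\Lambda_F)=H^1(\cO_{F,\Sigma},T)$.

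\begin{lemma}\label{repr}
There is a finitely generated $\Lambda_F$-module $\cX=\cX_{F,\Sigma}$ such that $H^1(\cO_{K,\Sigma},T\otimes N)=\Hom_{\Lambda_F}(\cX,N)$, functorially in $N$.
\end{lemma}

\begin{proof}
By Hypothesis \ref{hyp ES}(i) the functor is left exact. Write $\vee$ for Pontryagin duality and put $\cX=H^1(\cO_{K,\Sigma},T\otimes\Lambda_F^\vee)^\vee$. For finite $N$, a finite presentation of $N^\vee$ gives
\[ H^1(\cO_{K,\Sigma},T\otimes N)=\Hom(N^\vee,\cX^\vee)=\Hom(\cX,N). \]
The case $N=k$ shows that $\cX$ is finitely generated. The general case follows by passing to the limit.
\end{proof}

We define
\[ \HH^r(F,\Sigma)=\Hom_{\Lambda_F}\Bigl({\bigwedge}^r\cX_{F,\Sigma},\Lambda_F\Bigr). \]
By its universal property, $\cX$ commutes with base change. This gives corestriction maps $\HH^r(F',\Sigma)\to\HH^r(F,\Sigma)$. It also shows that $\cX\otimes_{\Lambda_F}R=H^1(\cO_{K,\Sigma},A)^*$, where $\Lambda_F\to R$ is induced by augmentation. Hence
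\begin{equation}\label{modR}
\Hom_{\Lambda_F}\Bigl({\bigwedge}^r\cX,R\Bigr)={\bigcap}^rH^1(\cO_{K,\Sigma},A).
\end{equation}
For $\Sigma\subseteq\Sigma'$ the map $\cX_{F,\Sigma'}\to\cX_{F,\Sigma}$ is surjective, so $\HH^r(F,\Sigma)\subseteq\HH^r(F,\Sigma')$. For $\fq\notin S(F)$ the Euler factor is
\[ P_\fq=\det(1-\Nq^{-1}\Fr_\fq\mid T\otimes\Lambda_F)\in\Lambda_F. \]
It is denoted by $P_\fq(\Fr_\fq^{-1})$ in \cite{BSS}.

\begin{definition}
$\ES_r(T)$ is the module of families $c_F\in\HH^r(F,S(F))$, indexed by the finite subextensions of $\cK/K$, such that $\mathrm{Cor}_{F'/F}(c_{F'})=\bigl(\prod_{\fq\in S(F')\setminus S(F)}P_\fq\bigr)c_F$ whenever $F\subseteq F'$.
\end{definition}

Passing to the limit defines $c_F$ also for $F$ finite over $K_\infty$. If $\cR$ is a Gorenstein order and $F/K$ is finite, then $\cX\to\cX^{**}=H^1(\cO_{F,\Sigma},T)^*$ is surjective with finite kernel. So $\HH^r(F,\Sigma)=\bigcap^r_{\Lambda_F}H^1(\cO_{F,\Sigma},T)$, and we recover \cite[Def.~6.4]{BSS}.

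\subsection{Construction of Kolyvagin systems}\label{sec constr}
From now on $\cF$ is the Selmer structure for which $H^1_\cF(K_v,A)$, for $v\in S$, is
\begin{itemize}
\item the image of $H^1_{\rm ur}(K_v,T)$ if $v\nmid p\infty$;
\item the image of $H^1(K_v,T)$ if $v\mid\infty$;
\item all of $H^1(K_v,A)$ if $v\mid p$.
\end{itemize}

\begin{theorem}\label{thm der}
For every $r\geq1$ and every set $\cP$ of Kolyvagin primes there is a canonical homomorphism $\cD_r\colon\ES_r(T)\to\KS_r(A,\cF,\cP)$ such that $\cD_r(c)_1$ is the reduction of $c_K$. It is linear over $\cR[[\Gal(\cK/K)]]$, which acts on the target by augmentation. It is compatible with shrinking $\cP$ and with passing to self-injective quotients of $R$.
\end{theorem}

\begin{remark}
The equivariant setting of \cite[Cor.~6.13]{BSS} is included. If $F\subseteq\cK$ is finite over $K$ and unramified outside $S$, then base change along the diagonal maps $\Lambda_{FF'}\to\Lambda_F\otimes\Lambda_{F'}$ turns an Euler system for $T$ into one for the representation $T\otimes\Lambda_F$ over $\Lambda_F$.
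\end{remark}

\begin{remark}\label{rem can}
Let $\cR$ be a Gorenstein order and $R=\cR/(p^m)$. Away from $p$, the local conditions of $\cF$ are contained in those of the canonical structure $\cF_{\rm can}$. At $v\mid p$, the canonical condition is the image of $H^1(K_v,T)$. If $p^e$ kills the torsion of $H^2(K_v,T)$ for all $v\mid p$, then a local class that lifts to $T/p^{m+e}T$ lifts to $T$. So the proof below shows that $\cD_r$ takes values in $\KS_r(A,\cF_{\rm can},\cP)$ if $\cP$ consists of Kolyvagin primes for $T/p^{m+e}T$. This proviso is empty if $e=0$, and it is harmless in the limit over $m$. It is not stated in \cite[Th.~6.12]{BSS}, but a corresponding one occurs in \cite[Th.~3.2.4]{MRkoly}, on which that theorem rests.
\end{remark}

\subsection{The proof of Theorem \ref{thm der}}

\begin{lemma}\label{nzd}
Let $\cG$ be a finitely generated abelian pro-$p$ group, and let $g\in\cG$ have infinite order. Let $f\in\cR[Y]$ have non-zero image in $k[Y]$. Then $f(g)$ is injective on $N\otimes_\cR\cR[[\cG]]$ for every finitely generated $\cR$-module $N$.
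\end{lemma}

\begin{proof}
By limits and d\'evissage we may take $N=k$. The element $g$ belongs to a basis of an open subgroup $\cG_0\simeq\ZZ_p^n$. The ring $k[[\cG]]$ is free over the domain $k[[\cG_0]]$, in which $f(g)\neq0$.
\end{proof}

Fix $\fn\in\cN$. For $\fd\mid\fn$, write $\Lambda_\fd$ and $c_\fd$ for $\Lambda_F$ and $c_F$ with $F=K(\fd)K_\infty$. Put $\cX=\cX_{K(\fn)K_\infty,S_\fn}$. For $\fq\mid\fn$ define elements of $\Lambda_\fn$ by
\[ s_\fq=\sigma_\fq^{-1}-1,\qquad P_\fq=\det(1-\Nq^{-1}\phi_\fq\mid T\otimes\Lambda_\fn). \]
The second lifts the Euler factor in $\Lambda_{\fn/\fq}$. By Lemma \ref{nzd} it is a non-zero-divisor in every $\Lambda_\fd$. Both elements map to zero in $R$. Write $s_\fd$ and $P_\fd$ for the products over $\fq\mid\fd$, and put
\[ J=\prod_{\fq\mid\fn}(P_\fq,s_\fq)=\sum_{\fd\mid\fn}s_\fd P_{\fn/\fd}\Lambda_\fn. \]

\begin{lemma}\label{ideal}
For $c\in\ES_r(T)$, the map $c_\fn\colon\bigwedge^r\cX\to\Lambda_\fn$ takes values in $J$. The ideal $J$ has a filtration by ideals with graded pieces $s_\fd\Lambda_\fd$ for $\fd\mid\fn$, and $s_\fd\Lambda_\fd$ is an $\cR$-module direct summand of $\Lambda_\fd$. In particular $J$ is flat over $\cR$.
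\end{lemma}

\begin{proof}
Put $\Lambda'_\fd=\cR[[\Gal(K(\fd)K_\infty/K(1))]]$. Then $\Lambda_\fd$ is free over $\Lambda'_\fd=\Lambda'_1\otimes\bigotimes_{\fq\mid\fd}\cR[G_\fq]$, and $\cR[G_\fq]=\cR\oplus s_\fq\cR[G_\fq]$. So $s_\fd\Lambda_\fd$ is an $\cR$-summand and equals $\bigcap_{\fq\mid\fd}s_\fq\Lambda_\fd$.

Let $\cM$ be the module of families $(x_\fd)\in\prod_{\fd\mid\fn}\Lambda_\fd$ such that $x_\fd$ maps to $P_\fq x_{\fd/\fq}$ whenever $\fq\mid\fd$. For $\omega\in\bigwedge^r\cX$, the family $(c_\fd(\omega))$ lies in $\cM$. For $\fe\mid\fn$, so does the family $\xi_\fe$ whose $\fd$-component is $s_\fe P_{\fd/\fe}$ if $\fe\mid\fd$, and is zero otherwise.

Order the divisors of $\fn$ so that $\nu$ is non-decreasing. If an element of $\cM$ vanishes at all divisors before $\fd$, then its $\fd$-component lies in $\bigcap_{\fq\mid\fd}s_\fq\Lambda_\fd=s_\fd\Lambda_\fd$. The element $\xi_\fd$ has this property, and its $\fd$-component is $s_\fd$. Hence the $\xi_\fd$ generate $\cM$, and $\cM$ has a filtration with the stated graded pieces. Finally, $(x_\fd)\mapsto x_\fn$ is injective, since the $P_\fq$ are non-zero-divisors, and it has image $J$.
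\end{proof}

We now adjoin the quotients $s_\fq/P_\fq$. Put
\[ B=\Lambda_\fn[t_\fq:\fq\mid\fn]\big/\bigl(M_0,\ t_\fq^3,\ s_\fq-t_\fq P_\fq:\fq\mid\fn\bigr). \]

\begin{lemma}\label{blowup}
Each $P_\fq$ is a non-zero-divisor in $B$.
\end{lemma}

\begin{proof}
As $\fq$ splits completely in $K(1)$, both $s_\fq$ and $P_\fq$ lie in $\Lambda'_\fn$. So $B$ is free over the ring $B'$ defined in the same way from $\Lambda'_\fn$. Put $B_0=(\Lambda'_1/M_0)[t_\fq:\fq\mid\fn]/(t_\fq^3)$. Write $P_\fq=P_\fq(s)$ as a polynomial over $\Lambda'_1$ in the elements $s_{\fq'}$. Then $B'$ is obtained from $B_0$ by adjoining variables $s_\fq$ subject to
\[ s_\fq=t_\fq P_\fq(s),\qquad(1+s_\fq)^{|G_\fq|}=1. \]
The first relations give $s_\fq^3=0$, and so imply the second by \eqref{binom}. The $t_\fq$ generate a nilpotent ideal, so successive substitution shows that the first relations have exactly one solution in every $B_0$-algebra. Hence $B'=B_0$. The constant term of $P_\fq\in B_0$ is a non-zero-divisor in $\Lambda'_1/M_0$ by Lemma \ref{nzd}, and the claim follows.
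\end{proof}

The image of $s_\fd P_{\fn/\fd}$ in $B$ is $t^\fd P_\fn$. Division by $P_\fn$ therefore defines a $\Lambda_\fn$-linear map $\partial\colon J\to B$. Let $\bar\partial$ be its composite with $B\to R[t_\fq:\fq\mid\fn]/(t_\fq^3)$. Thus $\bar\partial$ is the unique $\Lambda_\fn$-linear map
\begin{equation}\label{dbar}
\bar\partial\colon J\to\bigoplus_{\fd\mid\fn}R\,t^\fd\quad\text{with}\quad\bar\partial(s_\fd P_{\fn/\fd})=t^\fd.
\end{equation}

\begin{proposition}\label{rank one}
Let $x\in H^1(\cO_{K,S_\fn},T\otimes J)$. Then the coefficients of $\bar\partial x$ lie in $H_\fn$, and $L_\fq(\bar\partial x)=0$ for all $\fq\mid\fn$.
\end{proposition}

\begin{proof}
We first check the conditions at $v\in S$. There is nothing to prove if $v$ is complex or $p$-adic. If $v$ is real, then $c_v$ acts trivially on $J$. By flatness $x(c_v)\in T_v^-\otimes J$, which gives the claim.

Let $v\nmid p\infty$, with inertia group $I_v$. This group acts trivially on $J$. Its cohomology is computed by taking invariants under a subgroup of order prime to $p$ and then under $\ZZ_p$, so flatness gives $H^i(I_v,T\otimes J)=H^i(I_v,T)\otimes J$. Choose a monic $f\in\cR[Y]$ such that $f(\Fr_v)$ kills $N=H^1(I_v,T)$. A Frobenius-invariant element of $N\otimes J$ is killed by $1\otimes f(\Fr_v)$, which is injective by Lemmas \ref{nzd} and \ref{ideal}. So $x$ is unramified at $v$, and is represented there by a cocycle with $x(\Fr_v)\in T^{I_v}\otimes J$. Each coefficient of $\bar\partial x$ therefore comes from $H^1_{\rm ur}(K_v,T)$.

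Now let $\fq\mid\fn$, and drop the subscript $\fq$ from $\phi$, $\sigma$, $s$, $t$ and $P$. On $G_{K_\fq}$, the cocycle $x$ factors through the quotient in which inertia is pro-$p$. There we have $\phi\sigma=\sigma^{\Nq}\phi$. Both $\sigma$ and $\sigma^{\Nq}$ act on $T\otimes J$ as $1+s$. By \eqref{binom} we can write $\sum_{i=0}^{\Nq-1}(1+s)^i=\Nq+sh$, with $h\in\Lambda_\fn$ mapping to zero in $R$. Evaluating $x$ on the relation gives
\begin{equation}\label{tame}
(\phi-\Nq)x(\sigma)=s\bigl(x(\phi)+hx(\sigma)\bigr).
\end{equation}
For $y=\partial x$, this reads $(\phi-1)y(\sigma)=tP(y(\phi)+hy(\sigma))$ in $T\otimes B$.

Define $Q\in B[Y]$ by $\det(1-Y\phi\mid T\otimes B)-P=(Y-1)Q(Y)$. It reduces to $Q_\fq$. The Cayley--Hamilton theorem gives $\phi^{-1}Q(\phi^{-1})(\phi-1)=P$. We apply $\phi^{-1}Q(\phi^{-1})$ and cancel $P$, as Lemma \ref{blowup} allows, to obtain
\[ y(\sigma)=t\,\phi^{-1}Q(\phi^{-1})\bigl(y(\phi)+hy(\sigma)\bigr). \]
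Over $R$ the element $h$ vanishes and $\phi$ fixes $Q_\fq(\phi^{-1})A$. Hence $v_\fq(\bar\partial x)=t_\fq\varphi_\fq(\bar\partial x)$ modulo the cubes of the variables. Both sides have degree at most two in each variable, so they are equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm der}]
For $c\in\ES_r(T)$, Lemma \ref{ideal} and \eqref{modR} allow us to write
\[ \bar\partial\circ c_\fn=\sum_{\fd\mid\fn}\kappa_\fd t^\fd,\qquad\kappa_\fd\in{\bigcap}^rH^1(\cO_{K,S_\fn},A). \]
Projection to $\Lambda_{\fn/\fq}$ followed by division by $P_\fq$ takes $c_\fn$ to $c_{\fn/\fq}$. It takes $s_\fd P_{\fn/\fd}$ to $s_\fd P_{\fn/\fd\fq}$ if $\fq\nmid\fd$, and to zero otherwise. So $\kappa_\fd$ does not depend on $\fn$.

Lift any $\Phi\in\bigwedge^{r-1}H^1(\cO_{K,S_\fn},A)^*$ to $\tilde\Phi\in\bigwedge^{r-1}\cX$. By Lemma \ref{repr}, the map $c_\fn(\tilde\Phi\wedge\cdot)\colon\cX\to J$ is a class $x\in H^1(\cO_{K,S_\fn},T\otimes J)$, and $\bar\partial x=\sum\Phi(\kappa_\fd)t^\fd$. Proposition \ref{rank one} and \eqref{bid1} show that $\kappa_\fd\in\bigcap^rH_\fn$ and that $L_\fq(\bar\partial\circ c_\fn)=0$ for $\fq\mid\fn$. By Lemma \ref{series}, $\cD_r(c)=(\kappa_\fd)_\fd$ is a Kolyvagin system.

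The image of $\phi_\fq$ in $\Lambda_\fn$ involves no choice. Replacing $\sigma_\fq$ by $\sigma_\fq^a$ multiplies $s_\fq$ by a unit that maps to $a\in R$, so $\kappa_\fd\otimes\bigotimes_{\fq\mid\fd}\sigma_\fq$ is unchanged. Independence of $K_\infty$ follows from \eqref{dbar} on passing to a compositum. The remaining assertions are also clear from \eqref{dbar}.
\end{proof}

\begin{remark}
This construction recovers the formula of \cite[\S6.4]{BSS}. Kolyvagin's operator $D_\fq=\sum_ii\sigma_\fq^i$ satisfies $D_\fq s_\fq=\sum_i\sigma_\fq^i$ and $D_\fq s_\fq^2=0$ in $R[G_\fq]$. In $R[\Gal(K(\fn)/K(1))]$, write $P_\fq\equiv\sum_{\fq'}a_{\fq\fq'}s_{\fq'}$ modulo the square of the augmentation ideal; note that $a_{\fq\fq}=0$. Applying $\prod_{\fq\mid\fd}D_\fq$ to the elements $s_\fe P_{\fd/\fe}$ shows that the classical derivative is
\[ \kappa'_\fd=\sum_{\fe\mid\fd}\operatorname{per}(a_{\fq\fq'})_{\fq,\fq'\mid\fd/\fe}\,\kappa_\fe, \]
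where $\operatorname{per}$ denotes the permanent. MacMahon's master theorem inverts this to $\kappa_\fn=\sum_{\fd\mid\fn}\det(-a_{\fq\fq'})_{\fq,\fq'\mid\fn/\fd}\,\kappa'_\fd$, which is that formula.
\end{remark}

\subsection{Surjectivity}

\begin{theorem}\label{thm surj}
Assume Hypothesis \ref{hyp loc}, and let $\cP$ be a non-empty set of Kolyvagin primes. The following are equivalent.
\begin{itemize}
\item[(i)] $\KS_r(A,\cF,\cP)$ is free of rank one.
\item[(ii)] $\iota(\cQ)<r$ for every non-empty $\cQ\subseteq\cP$.
\end{itemize}
If $\cP$ is a Chebotarev set, then they are also equivalent to
\begin{itemize}
\item[(iii)] $\KS_r(A,\cF,\cP)$ is finite.
\end{itemize}
When they hold, so does Hypothesis \ref{hyp large}, and $\cD_r$ is surjective.
\end{theorem}

\begin{corollary}\label{cor stable}
Assume Hypotheses \ref{hyp loc} and \ref{hyp sep}. If every non-zero quotient of $\overline T$ has positive core rank, then $\KS_r(A,\cF,\cP)$ is free of rank one and $\cD_r$ is surjective. Otherwise $\KS_r(A,\cF,\cP)$ is infinite.
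\end{corollary}

\begin{proof}
By Lemma \ref{involve}, no non-zero class in $H^1(K,A^*(1))$ vanishes on $\cP$. So Hypothesis \ref{hyp large} holds, by Lemma \ref{ranks} below. Now apply Theorems \ref{thm stable} and \ref{thm surj}.
\end{proof}

\subsection{The proof of Theorem \ref{thm surj}}
Assume Hypothesis \ref{hyp loc}. For finite $v\in S$, local duality and Nakayama's lemma give $H^2(K_v,T\otimes N)=0$ for all finitely generated $\cR$-modules $N$. So $H^1(K_v,T)\to H^1(K_v,A)$ is surjective. If $v\nmid p$, then $\Fr_v-1$ is surjective on $H^1(I_v,T)$, hence injective, and so $H^1(K_v,T)$ is unramified. Thus $\cF$ imposes no condition at the finite places in $S$.

Let $F\subseteq\cK$ be finite over $K_\infty$, let $\Sigma\supseteq S(F)$ be finite, and put $X=T\otimes\Lambda_F$. For real $v$, the complex $\RG(K_v,X)$ is represented by
\[ X\xrightarrow{c_v-1}X\xrightarrow{c_v+1}X\to\cdots. \]
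Let $Z_v$ be its quotient by the subcomplex $X\to T_v^-\otimes\Lambda_F$. Define $C=C_{F,\Sigma}$ by the exact triangle
\begin{equation}\label{triangle}
C\to\RG(\cO_{K,\Sigma},X)\to\bigoplus_{v\text{ real}}Z_v.
\end{equation}
For odd $p$ the last term is acyclic.

The cone of $\RG_c(\cO_{K,\Sigma},X)\to C$ is the sum of the above subcomplexes and of the $\RG(K_v,X)$ for non-real $v\in\Sigma$. Compactly supported cohomology and local cohomology at finite places are perfect and commute with base change \cite[Prop.~1.6.5]{FK}. The same is therefore true of $C$, and the Euler characteristic formulas show that $C$ has Euler characteristic $-r$.

We next use the Poitou--Tate theorem \cite[(8.6.10)]{NSW}. Since $H^0(K,A^*(1))=0$ by (b), the map $H^2(\cO_{K,\Sigma},A)\to\bigoplus_{v\in\Sigma}H^2(K_v,A)$ is surjective. In higher degrees, restriction to the real places is bijective. The same holds for $\overline A$. Hence $C\otimes^{\mathbb L}k$ has cohomology only in degrees $1$ and $2$. So $C$ is represented by a map $\psi\colon U\to U'$ of finite free $\Lambda_F$-modules in these degrees, with $\rk U=\rk U'+r$. We may take it to be minimal, meaning that $\psi\otimes k=0$. Write $C_\fn$ for $C_{K(\fn)K_\infty,S_\fn}$.

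\begin{lemma}\label{ranks}
Let $\fn\in\cN$. If $H^1_{(\cF^*)_\fn}(K,A^*(1))\neq0$, then $\dim\overline H_\fn>r+\nu(\fn)$. Otherwise $\fn$ is large, and a minimal representative of $C_\fn$ satisfies
\[ U\otimes R=H_\fn,\qquad U'\otimes R=\bigoplus_{\fq\mid\fn}H^2(K_\fq,A). \]
\end{lemma}

\begin{proof}
By \eqref{triangle} we have $H^1(C_\fn\otimes^{\mathbb L}R)=H_\fn$, so $\dim\overline H_\fn=\rk U$. Localization maps $H^2(C_\fn\otimes^{\mathbb L}R)$ onto $\bigoplus_{\fq\mid\fn}H^2(K_\fq,A)\simeq R^{\nu(\fn)}$. The kernel is an extension of the group of locally trivial classes in $H^2(\cO_{K,S_\fn},A)$ by the cokernel of
\[ H^1(\cO_{K,S_\fn},A)\to\bigoplus_{v\text{ real}}H^1(K_v,A)/H^1_\cF(K_v,A). \]
By Poitou--Tate duality, this kernel has the same order as $H^1_{(\cF^*)_\fn}(K,A^*(1))$. If it is non-zero, then $\rk U'>\nu(\fn)$, since the surjection splits. If it is zero, then $\rk U'=\nu(\fn)$ and $\psi\otimes R=0$.
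\end{proof}

We now adapt the construction of \cite{BS}. The cokernel of $\psi^*$ represents the subfunctor $N\mapsto H^1(C\otimes^{\mathbb L}N)$ of $H^1(\cO_{K,\Sigma},T\otimes N)$, and so is a quotient of $\cX_{F,\Sigma}$. Let $\psi_1,\dots,\psi_m\in U^*$ be the coordinates of $\psi$ in a basis of $U'$, and let $\eta$ be a basis of $\det U$. The form
\begin{equation}\label{detform}
\omega\mapsto\eta(\psi_1\wedge\dots\wedge\psi_m\wedge\omega)
\end{equation}
on $\bigwedge^rU^*$ factors through $\bigwedge^r\operatorname{coker}(\psi^*)$, and so defines an element of $\HH^r(F,\Sigma)$. Let $\cL_{F,\Sigma}$ be the submodule that it generates. Any representative of $C$ of this shape is the sum of a minimal one and an isomorphism. So $\cL_{F,\Sigma}$ is independent of all choices, and $\mathrm{Cor}(\cL_{F',\Sigma})=\cL_{F,\Sigma}$.

\begin{lemma}\label{basic}
Every element of $\cL_{F,S(F)}$ is of the form $c_F$ with $c\in\ES_r(T)$.
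\end{lemma}

\begin{proof}
For $\fq\notin\Sigma$, the cone of $C_{F,\Sigma}\to C_{F,\Sigma\cup\{\fq\}}$ is represented by $1-\Nq^{-1}\Fr_\fq\colon X\to X$ in degrees $1$ and $2$. So $C_{F,\Sigma\cup\{\fq\}}$ has a block triangular representative whose diagonal blocks are $\psi$ and this map. By \eqref{detform}, $\cL_{F,\Sigma\cup\{\fq\}}=P_\fq\cL_{F,\Sigma}$.

Euler factors are non-zero-divisors by Lemma \ref{nzd}. Corestriction followed by division by the Euler factors therefore defines a transitive system of surjections $\cL_{F',S(F')}\to\cL_{F,S(F)}$. The index set is countable and directed, so the inverse limit surjects onto each term. Each element of the limit gives an Euler system.
\end{proof}

\begin{lemma}\label{leading}
Let $\fn$ be large, and suppose that $c_\fn$ generates $\cL_{K(\fn)K_\infty,S_\fn}$. Then $\cD_r(c)_\fd\in R^\times z_\fd$ for all $\fd\mid\fn$.
\end{lemma}

\begin{proof}
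Let $\fq\mid\fn$, put $X=T\otimes\Lambda_\fn$, and use the notation of \eqref{tame}. The complex $\RG(K_\fq,X)$ is the fibre of $\phi-1$ on the two-term complex for inertia. It is therefore represented, compatibly with base change, by
\[ X\xrightarrow{(\phi-1,\,s)}X\oplus X\xrightarrow{(u,w)\mapsto(\phi-\Nq)w-s(u+hw)}X. \]
Here a cocycle $x$ corresponds to $(x(\phi),x(\sigma))$. Represent localization from a minimal representative of $C_\fn$ by a map of complexes, with components $(u,w)\colon U\to X\oplus X$ and $f\colon U'\to X$.

The endomorphism $\phi-\Nq$ of $X$ has corank one over $k$, and its determinant is a unit multiple of $P_\fq$. It is thus equivalent to $\mathrm{diag}(P_\fq,1,\dots,1)$. Hence there are $\lambda,\mu\in X^*$ with $\lambda\circ(\phi-\Nq)=P_\fq\mu$, such that $\lambda$ and $\mu$ induce isomorphisms $A/(\Fr_\fq-1)A\simeq R$ and $A^{\Fr_\fq=1}\simeq R$ respectively. By Lemma \ref{ranks}, the forms $\lambda\circ f$ for $\fq\mid\fn$ are a basis of $U'^*$. The corresponding coordinates of $\psi$ are
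\[ \psi_\fq=P_\fq\alpha_\fq-s_\fq\beta_\fq,\qquad\alpha_\fq=\mu\circ w,\quad\beta_\fq=\lambda\circ(u+hw). \]
On $U\otimes R=H_\fn$, the forms $\alpha_\fq$ and $\beta_\fq$ become unit multiples of $v_\fq$ and $\varphi_\fq$. By \eqref{detform} and \eqref{dbar}, $\bar\partial\circ c_\fn$ is the contraction of a basis of $\det H_\fn$ by $\bigwedge_{\fq\mid\fn}(\alpha_\fq-t_\fq\beta_\fq)$. Now compare with \eqref{zd}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm surj}]
Suppose first that Hypothesis \ref{hyp large} fails. By Lemma \ref{ranks} we have $\delta(\fa,1)>r$ for all $\fa$, and so $\iota(\{\fl\})\geq r$ for every $\fl\in\cP$. By Proposition \ref{many}, (i) and (ii) are false, and so is (iii) if $\cP$ is infinite.

If Hypothesis \ref{hyp large} holds, the equivalences are Theorems \ref{thm crit} and \ref{thm dich}. Assume (i), so that $z$ is a basis of $\KS_r$. Choose a large $\fn$ with $\bar z^{(\fn)}\neq0$. Lemmas \ref{basic} and \ref{leading} give an Euler system $c$ with $\varsigma\cD_r(c)\neq0$. Thus $\cD_r(c)$ is a basis.
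\end{proof}

\section{Lattices in residually reducible representations}\label{sec eis}

Let $K=\QQ$ and let $p$ be odd. Let $\cO$ be the valuation ring of a finite extension of $\QQ_p$, with uniformizer $\varpi$ and residue field $k$. Let $V$ be an irreducible two-dimensional representation of $G_\QQ$ over $\cO[1/p]$, unramified outside $S$. Suppose that its residual composition factors are characters $\theta_1,\theta_2\colon G_\QQ\to k^\times$, with $\theta_1$ odd and $\theta_2$ even. Write $\omega$ for the mod $p$ cyclotomic character. We assume that
\begin{itemize}
\item[(1)] neither $\theta_i$ agrees with $\omega$ on $G_{\QQ_v}$ for any finite $v\in S$;
\item[(2)] neither of the groups $\ker(\theta_i)\cap G_{\QQ(\mu_p)}$ contains the other.
\end{itemize}
Every stable lattice $T$ in $V$ then satisfies Hypothesis \ref{hyp ES}(i), and Hypothesis \ref{hyp loc} with $r=1$. We take any $\cK$ as in Hypothesis \ref{hyp ES}(ii).

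For an example, let $p=5$ and $S=\{2,5,47,\infty\}$. Take the representation induced from a class group character of order $5$ of $\QQ(\sqrt{-47})$, and twist it by the character of $\QQ(\sqrt2)$. Then $\theta_1$ and $\theta_2$ cut out $\QQ(\sqrt{-94})$ and $\QQ(\sqrt2)$, while $\omega$ has order $4$ at each finite place in $S$.

\begin{theorem}\label{thm eis}
Up to homothety there is exactly one stable lattice $T_0$ whose reduction does not have $\theta_2$ as a quotient. Let $T$ be a stable lattice, let $A=T/\varpi^mT$ with $m\geq1$, and let $\cP$ be the set of all Kolyvagin primes for $A$.
\begin{itemize}
\item[(i)] If $T$ is homothetic to $T_0$, then $\KS_1(A,\cF,\cP)$ is free of rank one and $\cD_1$ is surjective.
\item[(ii)] Otherwise $\KS_1(A,\cF,\cP)$ is infinite and $\cD_1$ is not surjective.
\end{itemize}
\end{theorem}

\begin{proof}
Ribet's lemma \cite[Prop.~2.1]{Rib} provides, for either ordering of the two characters, a lattice whose reduction is a non-split extension in that order. So $T_0$ exists, and case (ii) does occur. A lattice without the quotient $\theta_2$ is generated as a Galois module by the $(-1)$-eigenspace of complex conjugation, which has rank one. This gives uniqueness.

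We next verify Hypothesis \ref{hyp sep}. By (2), for $i=1,2$ there is $\tau_i\in G_{\QQ(\mu_p)}$ with $\theta_i(\tau_i)=1\neq\theta_{3-i}(\tau_i)$. Replace $\tau_i$ by its prime-to-$p$ part. Then it fixes $\mu_{p^\infty}$, and its coinvariants on every stable lattice are free of rank one. Let $L=\QQ(T/\varpi^nT,\mu_{p^n})$ with $n$ sufficiently large. Let $\cP_i$ be the set of primes outside $S$ with Frobenius conjugate to $\tau_i$ in $\Gal(L/\QQ)$.

The common kernel $\Pi$ of $\theta_1$, $\theta_2$ and $\omega$ is a normal Sylow $p$-subgroup of $\Gal(L/\QQ)$. It has a normal filtration whose graded pieces embed in modules $k(\rho)$ with $\rho\in\{1,\theta_1/\theta_2,\theta_2/\theta_1\}$. On each piece, $\tau_1$ and $\tau_2$ either both act trivially or both have no non-zero fixed vector. If $\theta$ is $\theta_i$ or $\omega\theta_i^{-1}$, then exactly one of $\theta(\tau_1)$ and $\theta(\tau_2)$ is $1$. Hence $H^0(L/\QQ,k(\theta))=0$ and $H^1(L/\QQ,k(\theta))=\Hom_{G_\QQ}(\Pi,k(\theta))=0$.

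By (1), $H^2(\QQ_v,k(\theta_i))=0$ for finite $v\in S$. So the structure induced on a quotient $W$ of $\overline T$ imposes no condition at these places. The Euler characteristic formula then shows that $\chi(W)$ is the multiplicity of $\theta_1$ in $W$. Corollary \ref{cor stable} now gives (i) and the first assertion of (ii).

It remains to show that $\cD_1$ is not surjective in case (ii). We compare restrictions of systems to $\cP'=\cP_1\cup\cP_2$. Scale $T_0$ so that $\varpi^aT\subseteq T_0\subseteq T$, and take $n\geq m+2a$. For $c\in\ES_1(T)$ we have $\varpi^ac\in\ES_1(T_0)$. Its derivative lies in $\KS_1(T_0/\varpi^{m+a}T_0,\cF,\cP')$, which is finite by Corollary \ref{cor stable}. The map \eqref{dbar} is the same for $T$ and $T_0$. So the image of this derivative in the cohomology of $T/\varpi^{m+a}T$ is the image of $\cD_1(c)|_{\cP'}$ under the injection
\[ \varpi^a\colon H^1(\QQ,A)\to H^1(\QQ,T/\varpi^{m+a}T). \]
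Thus the systems $\cD_1(c)$ have only finitely many restrictions to $\cP'$.

On the other hand, $k(\theta_1)$ is a submodule of $A[\varpi]$. Let $\cP^\circ\supseteq\cP_1$ be the set of $\fq\in\cP$ with $\theta_2(\Fr_\fq)\neq1$. These are Kolyvagin primes for $k(\theta_1)$. Corollary \ref{cor stable}, applied to $k(\theta_1)$ and $\cP_1$, gives an Euler system whose derivative $w\in\KS_1(k(\theta_1),\cF,\cP^\circ)$ has non-zero restriction to $\cP_1$. Regard the coefficients of $w$ as classes in $H^1(\QQ,A)$.

For $\fq\in\cP^\circ$, the forms $v_\fq$ and $\varphi_\fq$ for $A$ restrict to non-zero multiples of those for $k(\theta_1)$. For $\fq\in\cP\setminus\cP^\circ$ we have $k(\theta_1)\subseteq(\Fr_\fq-1)A$, so both forms kill the coefficients of $w$. After rescaling the variables, $w$ therefore lies in $\KS_1(A,\cF,\cP)$ by Lemma \ref{series}. So does $t_\fq w$ for each $\fq\in\cP_2$. These systems have infinitely many distinct restrictions to $\cP'$, and hence cannot all lie in the image of $\cD_1$.
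\end{proof}

\end{document}
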